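\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Consistency Condition for Covariance Based
Massive Random Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In covariance based random access, a base station with many antennas finds
the active devices by maximum likelihood estimation (MLE) of their received
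powers. Chen, Sohrabi, Liu, and Yu showed that the MLE is consistent, as the
number of antennas grows, if and only if the null space of the Fisher
information matrix meets the cone of feasible directions only at the origin.
This paper gives a short, self-contained proof of that theorem. Sufficiency
follows from one derivative of the log-likelihood and the Cauchy--Schwarz
inequality. Necessity follows by moving a solution along a null direction.
The proof needs no formula for the Fisher information matrix, no
identifiability theory, and no general consistency theorem. It also gives
more. Under the condition, all stationary points of the nonconvex MLE
problem converge almost surely to the true parameter. Without it, some
solution is a fixed distance away for every received signal and every number
of antennas.
\end{abstract}

\section{Introduction}

In massive machine-type communications, a base station (BS) serves a large
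population of devices, few of which transmit at any given time. Before it
can decode anything, the BS has to learn which devices these are. Each of
the $N$ devices is therefore given a signature sequence of length $L$, and
the $K$ active ones send their sequences together. Since $N$ is much larger
than $L$, the sequences cannot be orthogonal.

A BS with $M$ antennas sees $M$ independent samples of this superposition.
The \emph{covariance approach} of \cite{Fengler} uses them to estimate the
received power of every device by maximum likelihood estimation (MLE), and
declares active the devices of large estimated power. For which sequences
and activity patterns does this succeed as $M\to\infty$?

The main theorem of Chen, Sohrabi, Liu, and Yu \cite[Theorem~2]{Chen}
answers the question. Let $\cN$ be the null space of the Fisher information
matrix at the true parameter, and let $\cC$ be the cone of feasible
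directions there. Then the MLE is consistent if and only if
$\cN\cap\cC=\{\bz\}$. The phase transition analysis in \cite{Chen} is a
study of this condition.

The difficulty in the theorem is that the MLE minimizes a nonconvex function
over an unbounded set, whereas the Fisher information describes that
function only near the true parameter. Earlier proofs exclude distant
minimizers by quoting a general consistency theorem or by studying the level
sets of the likelihood. This paper shows that the first-order optimality
condition already excludes them. That condition says that the fitted
covariance is a projection of the sample covariance, in a norm determined by
the fitted covariance itself. In this norm, the fit is at least as close to
the truth as the sample covariance is, and consistency follows from the law
of large numbers.

\subsection{Related Work}

The proof in \cite{Chen} passes through local identifiability in the sense
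of \cite{Rothenberg}, then through global identifiability, and cites a
textbook theorem for the step from identifiability to consistency. A
multi-cell version of the condition appears in \cite{ChenMulti} and is the
starting point of the scaling law in \cite{Wang}.

The closest later work is by Zarucha, Jung, and Caire \cite{Zarucha}. They
prove a robustness theorem for a general class of covariance estimators.
From it they deduce that the global minimizers of the MLE problem are
consistent under a signed kernel condition, which amounts to
$\cN\cap\cC=\{\bz\}$ for all activity patterns up to a given size. Under the
same condition, they show that the cluster points of coordinate descent are
stationary. The level sets of the likelihood in linear covariance models
were studied earlier by Zwiernik, Uhler, and Richards \cite{Zwiernik}.
Section~\ref{sec.compare} compares these arguments with ours.

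The ingredients of our proof are classical. Anderson \cite{Anderson} treated
the likelihood equations of a linear covariance model as generalized least
squares equations whose weights depend on the unknown covariance. Testing a
first-order condition against the true parameter, in order to control all
stationary points, is the method of Loh and Wainwright \cite{Loh} for
nonconvex $M$-estimators. Passing from the covariance error to the parameter
error through a restricted lower bound on the measurement map is standard in
compressed sensing, and is done in \cite{Fengler,Zarucha}. To our knowledge,
these ideas have not been combined before to prove the theorem of
\cite{Chen}.

\subsection{Main Contributions}

\begin{itemize}
\item We prove both directions of \cite[Theorem~2]{Chen}, for arbitrary
signature sequences, from a single derivative formula. The whole proof is
Appendix~\ref{apd.main}. Beyond calculus and linear algebra, it uses only
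the strong law of large numbers.

\item The same proof strengthens both directions. Sufficiency holds almost
surely and for every stationary point, so global optimality is not needed.
Necessity holds for every $M$ and every received signal.

\item As a by-product, we bound the error of all stationary points at finite
$M$ in terms of the Fisher information matrix.
\end{itemize}

\subsection{Paper Organization and Notation}

Sections~\ref{sec.model} and~\ref{sec.mle} set up the model and the MLE
problem. Section~\ref{sec.analysis} states and discusses the results, and
Section~\ref{sec.conclusion} concludes. The proofs are in the Appendix.

Vectors and matrices are written in boldface. We use $(\cdot)^T$ for the
transpose, $(\cdot)^H$ for the conjugate transpose, $|\bX|$ for the
determinant, $\|\bX\|_F$ for the Frobenius norm, and $\|\bx\|_2$ for the
Euclidean norm. Inequalities between vectors are entrywise, and $\succeq$ is
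the positive semidefinite order. The circularly symmetric complex Gaussian
law with covariance $\bS$ is $\mathcal{CN}(\bz,\bS)$.

\section{System Model}
\label{sec.model}

We use the model of \cite{Fengler,Chen}. Device $n$ has signature sequence
$\bs_n\in\mathbb{C}^L$ and received power $\gamma_n^0\geq0$, which is zero
exactly when the device is inactive. Antenna $m$ receives
\begin{equation}
\by_m=\sum_{n=1}^N\sqrt{\gamma_n^0}\,h_{nm}\bs_n+\mathbf{w}_m ,
\end{equation}
where the fading coefficients $h_{nm}\sim\mathcal{CN}(0,1)$ and the noise
vectors $\mathbf{w}_m\sim\mathcal{CN}(\bz,\sigma_w^2\mathbf{I})$ are all
independent. The BS knows the sequences and $\sigma_w^2>0$, and observes
$\bY=[\by_1,\ldots,\by_M]$.

For $\bx,\bg\in\mathbb{R}^N$, put
\begin{equation}
\cA(\bx)\triangleq\sum_{n=1}^N x_n\bs_n\bs_n^H,\quad
\bS(\bg)\triangleq\cA(\bg)+\sigma_w^2\mathbf{I}.
\end{equation}
Then $\by_1,\by_2,\ldots$ are independent $\mathcal{CN}(\bz,\bS^0)$ vectors,
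where $\bS^0\triangleq\bS(\bg^0)$. The sequences and $\bg^0$ are arbitrary,
and stay fixed as $M$ grows.

\section{Activity Detection by Maximum Likelihood}
\label{sec.mle}

\subsection{Problem Formulation}

Let $\hat{\bS}\triangleq\frac1M\bY\bY^H$ be the sample covariance. The
log-likelihood is $\log p(\bY|\bg)=-Mf(\bg)-ML\log\pi$, where
\begin{equation}
f(\bg)\triangleq\log|\bS(\bg)|+\tr\big(\bS(\bg)^{-1}\hat{\bS}\big).
\end{equation}
The MLE problem is thus
\begin{equation}\label{eq.mle}
\operatorname*{minimize}_{\bg\geq\bz}\quad f(\bg).
\end{equation}
By a \emph{solution} $\hat{\bg}^{(M)}$ we mean a global minimizer. Device
$n$ is declared active when $\hat{\gamma}_n^{(M)}$ reaches a positive
threshold.

\subsection{Stationary Points}

The function $f$ is smooth on the open set where $\bS(\bg)$ is positive
definite, which contains every $\bg\geq\bz$. A point $\bg\geq\bz$ is
\emph{stationary} for \eqref{eq.mle} if
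\begin{equation}\label{eq.stat}
(\bg'-\bg)^T\nabla f(\bg)\geq0\quad\text{for all }\bg'\geq\bz .
\end{equation}
Every local minimizer, and so every solution, is stationary, because the
segment from $\bg$ to $\bg'$ is feasible.

\section{Consistency Analysis via First-Order Optimality}
\label{sec.analysis}

\subsection{The Necessary and Sufficient Condition}

The Fisher information matrix at $\bg^0$ is the second moment of the score,
that is,
\begin{equation}\label{eq.fim}
\bJ(\bg^0)\triangleq
M^2\,\mathbb{E}\big[\nabla f(\bg^0)\nabla f(\bg^0)^T\big].
\end{equation}
As in \cite{Chen}, let $\mathcal{I}\triangleq\{n\mid\gamma_n^0=0\}$ and
\begin{align}
\cN&\triangleq\{\bx\in\mathbb{R}^N\mid\bx^T\bJ(\bg^0)\bx=0\},\\
\cC&\triangleq\{\bx\in\mathbb{R}^N\mid x_n\geq0
\text{ for all }n\in\mathcal{I}\}.
\end{align}
Problem \eqref{eq.mle} can have many solutions. The MLE is \emph{consistent}
if $\hat{\bg}^{(M)}\to\bg^0$ in probability as $M\to\infty$, however the
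solutions are chosen. Let $\delta$ be the smallest nonzero entry of $\bg^0$,
with $\delta=1$ if $\bg^0=\bz$.

\begin{theorem}\label{thm.main}
The MLE is consistent if and only if $\cN\cap\cC=\{\bz\}$. More precisely:
\begin{enumerate}
\item[(a)] If $\cN\cap\cC=\{\bz\}$, then with probability one, every
sequence of stationary points of \eqref{eq.mle}, one for each $M$, converges
to $\bg^0$.
\item[(b)] If $\cN\cap\cC\neq\{\bz\}$, then for every $M$ and every $\bY$,
problem \eqref{eq.mle} has a solution at distance at least $\delta$ from
$\bg^0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{apd.main}.
\end{IEEEproof}

The first sentence is \cite[Theorem~2]{Chen}, and it follows at once from
(a) and (b). Both parts have a direct meaning for detection. In case (a),
any threshold in $(0,\delta)$ almost surely recovers the active set for all
large $M$, from any stationary point. In case (b), suppose that no $\bs_n$
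is zero. Then the solution built in the proof assigns power zero to an
active device, which is therefore missed at every threshold.

Necessity has to refer to all choices of solutions, since one particular
choice may happen to be right. Take $L=1$, $N=2$, $s_1=s_2=1$, and
$\bg^0=[1,0]^T$, so that $[-1,1]^T\in\cN\cap\cC$. The solutions are the
points $\bg\geq\bz$ with
$\gamma_1+\gamma_2=\max\{\hat{\Sigma}-\sigma_w^2,0\}$, and those with
$\gamma_2=0$ do converge to $\bg^0$. Such a rule must fail at another
parameter, however. The proof shows that $\cN$ is the kernel of $\cA$. So
for nonzero $\bx\in\cN\cap\cC$ and small $t>0$, the feasible parameters
$\bg^0$ and $\bg^0+t\bx$ give the same law of $\bY$, and no estimator is
consistent at both.

\subsection{Comparison with Earlier Proofs}
\label{sec.compare}

The proof in \cite{Chen} has five stages:
\begin{enumerate}
\item it computes $\bJ(\bg)$ from second derivatives;
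\item it describes the null space of $\bJ(\bg)$, and its dependence on
$\bg$, in two lemmas on entrywise products of transformed eigenvectors;
\item it relates $\cN\cap\cC$ to local identifiability, using the mean value
theorem and a limit of directions;
\item it passes from local to global identifiability;
\item it cites a general theorem to obtain consistency.
\end{enumerate}
The covariance matching results \cite[Theorems~5 and~6]{Chen} could replace
stages 3 and 4. They rest on stages 1 and 2, and they leave stage 5, the
only one that concerns the estimator, untouched.

The direct treatments in \cite{Zwiernik,Zarucha} compare values of the
objective. For invertible $\hat{\bS}$, they write $f$, up to a constant, as
the sum of $\lambda-\log\lambda$ over the eigenvalues of
$\bS(\bg)^{-1}\hat{\bS}$. One then confines these eigenvalues using the
level sets of $\lambda-\log\lambda$, and converts the result into a distance
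between matrices. This method also applies to nonconvex sets of covariances,
but it needs a point whose objective value is known to be small.

Here, stages 1--4 are replaced by the fact that a polynomial in $\bY$ with
zero mean square is the zero polynomial. Stage 5, or the level set analysis,
is replaced by the single inequality \eqref{eq.key}, which holds for every
$\bY$ and at every stationary point. Nothing has to be known in advance
about the location of that point or the rank of $\hat{\bS}$.

\subsection{Estimation Error at Finite $M$}

The same inequality gives a quantitative statement, which is not needed for
Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.finite}
Suppose that $\cN\cap\cC=\{\bz\}$, and define $\mu>0$ by
\begin{equation}
\mu^2\triangleq\min_{\bx\in\cC,\ \|\bx\|_2=1}
\frac{\bx^T\bJ(\bg^0)\bx}{M}.
\end{equation}
Then $\mu$ does not depend on $M$. For all $M\geq1$ and $r>0$, with
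probability at least
\begin{equation}
1-\frac{L^2}{M}\Big(2+\frac{1}{\mu r}\Big)^2,
\end{equation}
every stationary point $\bg$ of \eqref{eq.mle} satisfies
$\|\bg-\bg^0\|_2<r$.
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{apd.finite}.
\end{IEEEproof}

Taking $r=\delta/2$ bounds the probability of any detection error at the
threshold $\delta/2$. The bound is vacuous for $M\leq4L^2$, so it does not
replace the scaling law of \cite{Fengler} for random sequences.

\section{Conclusion}
\label{sec.conclusion}

This paper derives the consistency condition of \cite{Chen} from the first
derivative of the log-likelihood. At the true parameter, this derivative
identifies the null space of the Fisher information matrix. At an estimate,
it bounds the estimation error by the sampling error of the covariance. As a
result, the success region of the phase transition in \cite{Chen} is valid
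for every algorithm that returns a stationary point. We leave open how many
antennas such a guarantee requires when $N$, $K$, and $L$ grow together.

\appendix

\subsection{Proof of Theorem~\ref{thm.main}}
\label{apd.main}

For positive definite $\bS$ and Hermitian $\bX,\mathbf{Z}$, let
\begin{equation*}
\langle\bX,\mathbf{Z}\rangle_{\bS}\triangleq
\tr(\bS^{-1}\bX\bS^{-1}\mathbf{Z}).
\end{equation*}
This form is real and symmetric. In an orthonormal eigenbasis of $\bS$, with
eigenvalues $\lambda_i$, we have
$\langle\bX,\bX\rangle_{\bS}=\sum_{i,j}|X_{ij}|^2/(\lambda_i\lambda_j)$. So
it is an inner product, and its norm satisfies
\begin{equation}\label{eq.norms}
\frac{\|\bX\|_F}{\lambda_{\max}(\bS)}\leq\|\bX\|_{\bS}\leq
\frac{\|\bX\|_F}{\lambda_{\min}(\bS)}.
\end{equation}
The rules $d\log|\bS|=\tr(\bS^{-1}d\bS)$ and
$d(\bS^{-1})=-\bS^{-1}(d\bS)\bS^{-1}$ give, with $\bS=\bS(\bg)$,
\begin{equation}\label{eq.grad}
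\bx^T\nabla f(\bg)=\langle\cA(\bx),\,\bS-\hat{\bS}\rangle_{\bS}.
\end{equation}

\emph{The null space.}
By \eqref{eq.fim}, $\bx\in\cN$ if and only if $\bx^T\nabla f(\bg^0)=0$
almost surely. By \eqref{eq.grad}, with
$\bB\triangleq(\bS^0)^{-1}\cA(\bx)(\bS^0)^{-1}$,
\begin{equation*}
\bx^T\nabla f(\bg^0)=\tr(\bB\bS^0)-\frac1M\sum_{m=1}^M\by_m^H\bB\by_m .
\end{equation*}
Since $\bY$ has an everywhere positive density, this polynomial vanishes
almost surely if and only if it vanishes identically, that is, if and only
if $\bB=\bz$. Hence
\begin{equation}\label{eq.kernel}
\cN=\{\bx\in\mathbb{R}^N\mid\cA(\bx)=\bz\}.
\end{equation}

\emph{Part (a).}
Let $\bg$ be any stationary point, and put
\begin{equation*}
\bS=\bS(\bg),\quad\bD=\bS-\bS^0,\quad\bE=\hat{\bS}-\bS^0 .
\end{equation*}
Then $\bD=\cA(\bg-\bg^0)$. Taking $\bg'=\bg^0$ in \eqref{eq.stat} and using
\eqref{eq.grad} gives $\langle\bD,\bD-\bE\rangle_{\bS}\leq0$. By the
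Cauchy--Schwarz inequality,
\begin{equation}\label{eq.key}
\|\bD\|_{\bS}\leq\|\bE\|_{\bS}.
\end{equation}
The eigenvalues of $\bS$ lie between $\sigma_w^2$ and
$\|\bS^0\|_F+\|\bD\|_F$, so \eqref{eq.norms} turns \eqref{eq.key} into
\begin{equation}\label{eq.ratio}
\frac{\|\bD\|_F}{\|\bS^0\|_F+\|\bD\|_F}\leq\frac{\|\bE\|_F}{\sigma_w^2}.
\end{equation}
By the strong law of large numbers, $\bE\to\bz$ with probability one. On
that event, \eqref{eq.ratio} forces $\bD\to\bz$ along every sequence of
stationary points.

By \eqref{eq.kernel} and the hypothesis, $\|\cA(\bx)\|_F$ is positive on the
compact set of unit vectors in $\cC$, so it has a minimum $\kappa>0$ there.
Since $\bg-\bg^0$ lies in the cone $\cC$, we get
$\|\bg-\bg^0\|_2\leq\|\bD\|_F/\kappa\to0$.

\emph{Part (b).}
A solution $\hat{\bg}$ exists. Indeed, $f$ is continuous and does not depend
on the coordinates with $\bs_n=\bz$. It is coercive in the other
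coordinates, because
$f(\bg)\geq\log|\sigma_w^2\mathbf{I}+\gamma_n\bs_n\bs_n^H|$ for each $n$.

Take a unit vector $\bx\in\cN\cap\cC$. By \eqref{eq.kernel},
$\bS(\hat{\bg}+t\bx)=\bS(\hat{\bg})$, so $\hat{\bg}+t\bx$ is a solution
whenever it is nonnegative. If $\bx$ has a negative entry, take
\begin{equation*}
t=\min_{n:\,x_n<0}\hat{\gamma}_n/|x_n| .
\end{equation*}
This gives a solution that vanishes at an index $n$ with $x_n<0$. As
$\bx\in\cC$, we have $n\notin\mathcal{I}$, so the error in that coordinate
is $\gamma_n^0\geq\delta$. If instead $\bx\geq\bz$, then
$t=\|\bg^0\|_2+\delta$ gives a solution of norm at least $t$, hence at
distance at least $\delta$ from $\bg^0$. (This second case needs a zero
sequence, since $\sum_nx_n\|\bs_n\|_2^2=\tr\cA(\bx)=0$.) In both cases the
new solution is a continuous function of $\hat{\bg}$, so it is measurable in
$\bY$ whenever $\hat{\bg}$ is. \hfill$\blacksquare$

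\subsection{Proof of Theorem~\ref{thm.finite}}
\label{apd.finite}

We keep the notation of Appendix~\ref{apd.main}. For a fixed Hermitian
$\bX$, write
$(\bS^0)^{-1/2}\bX(\bS^0)^{-1/2}=\sum_ld_l\mathbf{u}_l\mathbf{u}_l^H$ with
orthonormal $\mathbf{u}_l$. The variables
$z_{lm}\triangleq\mathbf{u}_l^H(\bS^0)^{-1/2}\by_m$ are independent
$\mathcal{CN}(0,1)$, and
\begin{equation*}
\langle\bX,\bE\rangle_{\bS^0}=\frac1M\sum_{l,m}d_l\big(|z_{lm}|^2-1\big).
\end{equation*}
Each $|z_{lm}|^2$ has mean and variance one, so
\begin{equation}\label{eq.var}
\mathbb{E}\big[\langle\bX,\bE\rangle_{\bS^0}^2\big]
=\frac1M\sum_ld_l^2=\frac{\|\bX\|_{\bS^0}^2}{M}.
\end{equation}
With $\bX=\cA(\bx)$, equations \eqref{eq.fim}, \eqref{eq.grad}, and
\eqref{eq.var} give
\begin{equation}\label{eq.sb}
\bx^T\bJ(\bg^0)\bx=M\|\cA(\bx)\|_{\bS^0}^2 .
\end{equation}
This is the classical Slepian--Bangs formula (see \cite{Kay} and
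\cite[Theorem~1]{Chen}), and it shows that $\mu$ does not depend on $M$. Put
$\epsilon\triangleq\|\bE\|_{\bS^0}$. Summing \eqref{eq.var} over an
orthonormal basis of the Hermitian matrices, a real space of dimension
$L^2$, gives $\mathbb{E}[\epsilon^2]=L^2/M$. By Markov's inequality, the
event
\begin{equation}\label{eq.event}
\epsilon<\frac{\mu r}{1+2\mu r}
\end{equation}
has at least the stated probability. Assume that it occurs, and note that
then $\epsilon<1/2$.

Let $\bg$ be stationary, and put $\eta\triangleq\|\bD\|_{\bS}$ and
$\mathbf{T}\triangleq\bS^{-1/2}(\bS^0)^{1/2}$. The matrix
$\mathbf{T}\mathbf{T}^H=\mathbf{I}-\bS^{-1/2}\bD\bS^{-1/2}$ satisfies
$(1+\eta)\mathbf{I}\succeq\mathbf{T}\mathbf{T}^H\succeq(1-\eta)\mathbf{I}$.
For every Hermitian $\bX$,
\begin{equation*}
\|\bX\|_{\bS}=
\big\|\mathbf{T}(\bS^0)^{-1/2}\bX(\bS^0)^{-1/2}\mathbf{T}^H\big\|_F ,
\end{equation*}
and therefore
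\begin{equation}\label{eq.compare}
(1-\eta)\|\bX\|_{\bS^0}\leq\|\bX\|_{\bS}\leq(1+\eta)\|\bX\|_{\bS^0}.
\end{equation}
By \eqref{eq.key} and the upper bound in \eqref{eq.compare}, we have
$\eta\leq(1+\eta)\epsilon$, so $\eta\leq\epsilon/(1-\epsilon)<1$. Now
\eqref{eq.sb}, the lower bound in \eqref{eq.compare}, and \eqref{eq.event}
give
\begin{equation*}
\mu\|\bg-\bg^0\|_2\leq\|\bD\|_{\bS^0}\leq\frac{\eta}{1-\eta}
\leq\frac{\epsilon}{1-2\epsilon}<\mu r ,
\end{equation*}
which is the claim. \hfill$\blacksquare$

\begin{thebibliography}{10}

\bibitem{Fengler}
A.~Fengler, S.~Haghighatshoar, P.~Jung, and G.~Caire, ``Non-Bayesian
activity detection, large-scale fading coefficient estimation, and unsourced
random access with a massive MIMO receiver,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~5, 2021, arXiv:1910.11266.

\bibitem{Chen}
Z.~Chen, F.~Sohrabi, Y.-F. Liu, and W.~Yu, ``Phase transition analysis for
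covariance based massive random access with massive MIMO,'' \emph{IEEE
Trans. Inf. Theory}, vol.~68, no.~3, 2022, arXiv:2003.04175.

\bibitem{Rothenberg}
T.~J. Rothenberg, ``Identification in parametric models,''
\emph{Econometrica}, vol.~39, no.~3, pp. 577--591, 1971.

\bibitem{ChenMulti}
Z.~Chen, F.~Sohrabi, and W.~Yu, ``Sparse activity detection in multi-cell
massive MIMO exploiting channel large-scale fading,'' 2021,
arXiv:2103.00782.

\bibitem{Wang}
Z.~Wang, Y.-F. Liu, Z.~Wang, and W.~Yu, ``Covariance-based activity
detection in cooperative multi-cell massive MIMO: Scaling law and efficient
algorithms,'' 2023, arXiv:2311.15299.

\bibitem{Zarucha}
H.~B. Zarucha, P.~Jung, and G.~Caire, ``Robustness of covariance estimators
with application in activity detection,'' 2025, arXiv:2510.07044.

\bibitem{Zwiernik}
P.~Zwiernik, C.~Uhler, and D.~Richards, ``Maximum likelihood estimation for
linear Gaussian covariance models,'' \emph{J. Roy. Statist. Soc. Ser. B},
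vol.~79, no.~4, pp. 1269--1292, 2017.

\bibitem{Anderson}
T.~W. Anderson, ``Asymptotically efficient estimation of covariance matrices
with linear structure,'' \emph{Ann. Statist.}, vol.~1, no.~1, pp. 135--141,
1973.

\bibitem{Loh}
P.-L. Loh and M.~J. Wainwright, ``Regularized $M$-estimators with
nonconvexity: Statistical and algorithmic theory for local optima,''
\emph{J. Mach. Learn. Res.}, vol.~16, pp. 559--616, 2015.

\bibitem{Kay}
S.~M. Kay, \emph{Fundamentals of Statistical Signal Processing: Estimation
Theory}. Englewood Cliffs, NJ: Prentice-Hall, 1993.

\end{thebibliography}
\end{document}
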